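\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[width=16cm, height=24cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\capa}{cap}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Di}{\mathbb{D}^\infty_2}
\newcommand{\Ti}{\mathbb{T}^\infty}
\newcommand{\Hh}{\mathcal{H}}

\title{Omitted values, cyclic vectors and the spectrum of multipliers for Hardy spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beurling observed that the Bohr lift of a cyclic Dirichlet series has no zeros. We show that, for every series in $\Hh_p$ with $1\le p<\infty$, this condition is also sufficient for all values of the constant term outside a set of logarithmic capacity zero. This follows from tests for cyclicity that depend only on the values omitted by the lift or by its logarithm. Two of the tests are best possible. As a consequence, we determine the continuous and the residual spectrum of every multiplication operator on $\Hh_p$ up to a polar set. We also compute the essential norm of every multiplication operator from $\Hh_p$ to $\Hh_q$.
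\end{abstract}

\section{Introduction}

Let $D=\sum a_n n^{-s}$ be a Dirichlet series. Replacing $\mathfrak p_j^{-s}$, where $\mathfrak p_j$ is the $j$-th prime, by a variable $z_j$ turns $D$ into a power series $f$ in infinitely many variables, its Bohr lift. In this way the Hardy spaces $\Hh_p$ of Hedenmalm, Lindqvist and Seip \cite{HLS} and Bayart \cite{Ba} become spaces of holomorphic functions on $\Di=\ell_2\cap\D^\infty$. Their multiplier algebra is $\Hh_\infty$, which consists of the series that are bounded on $\C_0$. Here $\C_\sigma=\{\re s>\sigma\}$.

A series $D\in\Hh_p$ is \emph{cyclic} if its products with Dirichlet polynomials are dense in $\Hh_p$. Describing the cyclic vectors of $\Hh_2$ is the same as deciding for which odd $2$-periodic functions $\varphi$ the dilations $\varphi(nx)$ are complete in $L_2(0,1)$. This problem goes back to Wintner \cite{Wi} and Beurling \cite{Be}. The lift of a cyclic vector has no zeros in $\Di$ and is outer. An example of Rudin \cite[Theorem~4.4.8]{Ru} shows that these conditions do not suffice, even for bounded functions of two variables.

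Several sufficient conditions are known. Neuwirth, Ginsberg and Newman \cite{NGN} treated polynomials without zeros, and \cite{HLS} contains conditions on the reciprocal $1/D$. Nikolski \cite{Ni} proved, among other things, that $\re f>0$ is enough. Closest to the present paper is the work of Dan and Guo \cite{DG}, which includes geometric conditions on the image of $f$.

The same problem governs the spectral theory of the operators $M_D(E)=DE$, studied by Fern\'andez Vidal, Galicer and Sevilla-Peris \cite{FGS}. They proved that $\sigma(M_D)=\overline{D(\C_0)}$ and described the approximate spectrum. For the continuous spectrum they found necessary conditions: if $\lambda\in\sigma_c(M_D)$, then $\lambda\notin D(\C_{1/2})$ and $f-\lambda$ is outer. In one variable, outerness is also sufficient \cite{Vu}, by Beurling's theorem.

We ask how much of the problem is decided by the range of $f$ alone. Theorem~\ref{main} shows that a zero-free $f$ is cyclic whenever the set of values it omits is not thin at the origin, a property that Wiener's series detects. A second test, for multipliers, uses the values omitted by $\log f$ and minimal thinness. Neither hypothesis can be weakened (Theorem~\ref{sharp}). A third test, also in terms of $\log f$, applies to unbounded series. It follows that Beurling's necessary condition is sufficient for all values of $a_1$ outside a polar set (Corollary~\ref{generic}). For a non-constant multiplier we obtain, with $\Omega=D(\C_0)\cup\{a_1\}$,
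\[
\partial\Omega\setminus\{\text{irregular boundary points of }\Omega\}\ \subseteq\ \sigma_c(M_D)\ \subseteq\ \partial\Omega .
\]
We also close the gaps between the upper and lower bounds for the essential norm in \cite{FGS}.

These results fall short of a description of all cyclic vectors. They do not decide the case in which the omitted sets are thin, and Rudin's example is of that kind. The potential theory we use is classical, and the link between omitted values and singular inner factors in one variable is due to Frostman \cite{Fr}. The point here is that balayage in the plane produces bounded approximate inverses of $f$ directly. No inner--outer factorization is needed, so the number of variables plays no role.

\section{Preliminaries}

\subsection{Hardy spaces and the Bohr transform}

We refer to \cite{DGMS} and \cite{FGS} for the facts in this subsection. For $1\le p<\infty$, the space $H_p(\Di)$ consists of the holomorphic functions $f$ on $\Di$ with
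\[
\|f\|_p^p=\sup_{N\in\mathbb N}\ \sup_{0<r<1}\int_{\mathbb T^N}|f(r\omega,0)|^p\,d\omega<\infty ,
\]
and $H_\infty(\Di)$ consists of the bounded ones. We identify $\D^N$ with $\D^N\times\{0\}\subset \Di$.

The Bohr lift is an isometric isomorphism from $\Hh_p$ onto $H_p(\Di)$. Each $f\in H_p(\Di)$ has a boundary function $F\in H_p(\Ti)$ of the same norm, whose Fourier coefficients are the Taylor coefficients of $f$. Both identifications respect products, and evaluations at points of $\Di$ are continuous. The radial limits $F_N$ of $f|_{\D^N}$ converge to $F$ in $L_p$ when $p<\infty$. Capital letters will denote boundary functions in this way.

For $1\le p<\infty$ we write $[f]_p$ for the closure in $H_p(\Di)$ of the polynomial multiples of $f$. If $g\in[f]_p$, then $[g]_p\subseteq[f]_p$. In particular, $f$ is cyclic if and only if $1\in[f]_p$.

The range of a non-constant holomorphic function on $\Di$ is a domain in $\C$. Since $\Di$ is convex, a zero-free function has a holomorphic logarithm. We shall also use the following observation.

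\begin{remark}\label{conjugate}
Let $U\subseteq\C$ be open, $g\colon\Di\to U$ holomorphic and $v\colon U\to\mathbb R$ harmonic. Then $v\circ g$ is the real part of a holomorphic function, even if $U$ is not simply connected. Indeed, $\partial v=\frac12(v_x-iv_y)$ is holomorphic on $U$, and we may take
\[
V(z)=v(g(0))+\int_0^1 2\,\partial v(g(tz))\,dg(tz)[z]\,dt .
\]
The real part of the integrand is $\frac{d}{dt}v(g(tz))$.
\end{remark}

\subsection{Thin sets}

Our sources for potential theory are \cite[Chapters~5, 7 and~9]{AG} and \cite{Ra}. A subset of $\C$ is \emph{polar} if it has outer logarithmic capacity zero. Such a set has Hausdorff dimension zero. A property holds \emph{quasi-everywhere} (q.e.) if it holds outside a polar set.

Let $W\subset\C$ be a domain with a Green function $g_W$. Let $E\subseteq W$ be relatively closed and $u\ge0$ superharmonic on $W$. Take the infimum of the non-negative superharmonic functions on $W$ that majorize $u$ on $E$. Its lower semicontinuous regularization is the \emph{balayage} $\widehat R^E_u$. We need four standard facts.

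\begin{enumerate}[(P1)]
\item $\widehat R^E_u$ is superharmonic on $W$ and harmonic on $W\setminus E$. It satisfies $0\le\widehat R^E_u\le u$, and $\widehat R^E_u=u$ q.e.\ on $E$.
\item $\widehat R^E_{\min(u,k)}$ increases to $\widehat R^E_u$ as $k\to\infty$.
\item A closed set $K\subseteq\C$ is \emph{thin} at $\lambda\in W$ if and only if $\widehat R^{K\cap W}_u\neq u$ for $u=g_W(\cdot,\lambda)$. This does not depend on $W$. By Wiener's criterion, it is equivalent to
\[
\sum_{n\ge1}\frac{n}{\log(2/\capa K_n)}<\infty,\qquad K_n=\{w\in K:2^{-n-1}\le|w-\lambda|\le2^{-n}\}.
\]
\item The points of $K$ at which $K$ is thin form a polar set. A connected closed set with more than one point is not thin at any of its points.
\end{enumerate}

For a domain $\Omega$ we denote by $I(\Omega)$ the set of points of $\C\setminus\Omega$ at which $\C\setminus\Omega$ is thin. This is a polar subset of $\partial\Omega$. When $\Omega$ is bounded, it is the set of irregular points for the Dirichlet problem.

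Finally, a relatively closed set $E\subseteq\C_0$ is \emph{minimally thin at infinity} if $\widehat R^E_u\ne u$ for $W=\C_0$ and $u(w)=\re w$. Such a set satisfies \cite{Da}
\begin{equation}\label{area}
\int_E\frac{dA(w)}{1+|w|^2}<\infty ,
\end{equation}
where $dA$ is area measure.

\section{Cyclic vectors}

We now state the three tests.

\begin{theorem}\label{main}
Let $1\le p<\infty$ and let $D\in\Hh_p$ be non-constant. Suppose that its lift $f$ has no zeros in $\Di$. Write $f=e^{-h}$ with $h$ holomorphic, and put $\Omega=f(\Di)$ and $\Gamma=h(\Di)$. Each of the following conditions implies that $D$ is cyclic in $\Hh_p$.
\begin{enumerate}[(a)]
\item The set $\C\setminus\Omega$ is not thin at $0$.
\item $D\in\Hh_\infty$, $\|D\|_{\Hh_\infty}\le1$, and $\C_0\setminus\Gamma$ is not minimally thin at infinity.
\item For some $\theta\in\mathbb R$, the set $S=\{t\ge1:t+i\theta\notin\Gamma\}$ satisfies $\int_S dt/t=\infty$.
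\end{enumerate}
\end{theorem}

The proof needs two lemmas. The first lets us work inside $\Di$, with no reference to boundary values of composed functions.

\begin{lemma}\label{dominated}
Let $1\le p<\infty$ and $f\in H_p(\Di)$. Let $g_k$ and $g$ be holomorphic on $\Di$ and bounded in modulus by $C(1+|f|)$. If $g_k\to g$ pointwise on $\D^N$ for every $N$, then $g_k\to g$ weakly in $H_p(\Di)$. Moreover, $\psi f\in[f]_p$ for every $\psi\in H_\infty(\Di)$.
\end{lemma}

\begin{proof}
The bound shows that $g_k,g\in H_p(\Di)$. Take radial limits on $\D^N$, and then let $N\to\infty$ along a subsequence that converges almost everywhere. This gives $|G_k|,|G|\le C(1+|F|)$ a.e.

The sequence $(g_k)$ is locally bounded on each $\D^N$, so its Taylor coefficients converge to those of $g$. Hence $\int (G_k-G)\Psi\,d\omega\to0$ for every trigonometric polynomial $\Psi$. These polynomials are dense in $L_1((1+|F|)\,d\omega)$, so the same holds for all $\Psi$ in that space. It contains $L_{p'}(\Ti)$, which proves the first assertion.

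For the second, Fej\'er means of the restrictions $\psi|_{\D^N}$ provide polynomials $P_k$ with $\|P_k\|_\infty\le\|\psi\|_\infty$ that converge to $\psi$ on every $\D^N$. Then $P_kf\to\psi f$ weakly, and $[f]_p$ is weakly closed.
\end{proof}

The second lemma reduces cyclicity to an approximation problem for harmonic functions.

\begin{lemma}\label{master}
Let $1\le p<\infty$, $f=e^{-h}\in H_p(\Di)$ and $0<\tau\le1$. Let $V_k$ be holomorphic functions on $\Di$ such that
\begin{enumerate}[(i)]
\item each $\re V_k$ is bounded above;
\item $\re V_k\le\max(\re h,0)$ for every $k$;
\item $\re V_k\to\tau\re h$ pointwise.
\end{enumerate}
Then $e^{-(1-\tau)h}\in[f]_p$. In particular, $f$ is cyclic if $\tau=1$.
\end{lemma}

\begin{proof}
By adding imaginary constants we may assume that $\im V_k(0)=\tau\im h(0)$. Put $g_k=e^{V_k}f$ and $g=e^{-(1-\tau)h}$. By (i) and Lemma~\ref{dominated}, $g_k\in[f]_p$. By (ii), $|g_k|\le\max(1,|f|)$, and $g$ satisfies the same bound.

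Fix $N$. The $g_k$ form a normal family on $\D^N$. By (iii), every limit function has modulus $|g|$ and takes the value $g(0)$ at the origin, so it equals $g$. Thus $g_k\to g$ on $\D^N$, and Lemma~\ref{dominated} gives $g\in[f]_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In each case we construct harmonic functions $v_k$ on $\Omega$ or on $\Gamma$. Remark~\ref{conjugate} then supplies the functions $V_k$ of Lemma~\ref{master}.

(a) If $0\notin\overline\Omega$, then $1/f$ is bounded and $1\in[f]_p$. So let $0\in\partial\Omega$, and put $K=\C\setminus\Omega$. Since $K$ is not thin at $0$, it is not polar. We can therefore choose a non-polar compact set $K_0\subseteq K\setminus\{0\}$. Let $W$ be the component of $\C\setminus K_0$ that contains $0$. It contains $\Omega$ and has a Green function.

Put $u=g_W(\cdot,0)$ and
\[
q(w)=\log\frac1{|w|}-u(w).
\]
The function $q$ is harmonic on $W$, so it is bounded near $0$. Elsewhere $q(w)\le\log(1/|w|)$. Hence $q$ is bounded above on $W$. Define
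\[
v_k=q+\widehat R^{K\cap W}_{\min(u,k)}\qquad\text{on }\Omega=W\setminus K .
\]
By (P1), $v_k$ is harmonic and bounded above, and $v_k\le q+u=\log(1/|w|)$. By (P2) and (P3), $v_k$ increases to $\log(1/|w|)$. Since $\log(1/|f|)=\re h$, Lemma~\ref{master} applies with $\re V_k=v_k\circ f$ and $\tau=1$.

(b) Here $\Gamma\subseteq\C_0$. Take $W=\C_0$, $E=\C_0\setminus\Gamma$, $u(w)=\re w$ and $v_k=\widehat R^E_{\min(u,k)}$. These functions are harmonic on $\Gamma$, satisfy $v_k\le\min(u,k)$, and increase to $\widehat R^E_u=u$. Lemma~\ref{master} applies with $\re V_k=v_k\circ h$ and $\tau=1$.

(c) After multiplying $f$ by a unimodular constant we may assume that $\theta=0$. For each $k$ choose $R_k>k$ such that the compact set $S_k=S\cap[k,R_k]$ satisfies $\int_{S_k}dt/t=1$. Define
\[
v_k(w)=-\frac15\int_{S_k}\log\Big|1-\frac wt\Big|\,dt .
\]
This function is harmonic off $S_k$, and so on $\Gamma$.

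Write $x=\re w$, so that $|1-w/t|\ge|1-x/t|$. If $x\le0$ or $x\ge2R_k$, this gives $v_k(w)\le0$. For any $x>0$, the function $-\log|1-x/t|$ is non-positive for $t\le x/2$, non-negative for $x/2\le t\le 2x$, and at most $2x/t$ for $t\ge2x$. Therefore
\[
5v_k(w)\le x\int_{1/2}^{2}\log\frac{y}{|y-1|}\,dy+2x\int_{S_k}\frac{dt}t=(3\log2+2)\,x\le5x .
\]
It follows that $v_k\le\max(x,0)$ and $v_k\le2R_k$ everywhere. For fixed $w$ and $t\ge2|w|$ we have $-\log|1-w/t|=x/t+O(|w|^2/t^2)$. Hence $v_k(w)\to x/5$.

Lemma~\ref{master}, with $\tau=1/5$, shows that $e^{-4h/5}\in[f]_p$. This function again satisfies (c), because the measure $dt/t$ is invariant under dilations. By induction,
\[
\exp\big(-(4/5)^jh\big)\in[f]_p\qquad\text{for every }j .
\]
These functions are bounded by $1+|f|$ and tend pointwise to $1$. Lemma~\ref{dominated} gives $1\in[f]_p$.
\end{proof}

\begin{remark}
By (P4), condition (a) holds if $f$ omits an arc that starts at $0$, however short. Condition (b) holds if the integral \eqref{area} diverges for $E=\C_0\setminus\Gamma$. Condition (c) holds if a continuous argument of $f$ is bounded above or below.

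The last case includes the functions with $\re f>0$. It also includes the zero-free polynomials. If $f$ has degree $d$, factoring $\zeta\mapsto f(\zeta z)$ gives $|\im h(z)-\im h(0)|\le d\pi/2$. Note that (b) and (c) allow $f$ to take every value in a punctured neighbourhood of $0$.
\end{remark}

Changing the constant term of $D$ only translates $\Omega$. This leads to the following answer to the problem of Beurling and Wintner outside a polar set.

\begin{corollary}\label{generic}
Let $1\le p<\infty$ and let $D\in\Hh_p$ be non-constant, with lift $f$ and $\Omega=f(\Di)$. For every $\lambda$ outside the polar set $I(\Omega)$,
\[
D-\lambda\text{ is cyclic in }\Hh_p\quad\Longleftrightarrow\quad f-\lambda\text{ has no zeros in }\Di .
\]
In particular, let $p=2$ and $\varphi_\lambda(x)=\sum_n a_n\sin(n\pi x)-\lambda\sin(\pi x)$. For $\lambda\notin I(\Omega)$, the system $(\varphi_\lambda(nx))_{n\ge1}$ is complete in $L_2(0,1)$ if and only if $\lambda\notin\Omega$.
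\end{corollary}

\begin{proof}
If $f(z)=\lambda$, then every function in $[f-\lambda]_p$ vanishes at $z$, so $f-\lambda$ is not cyclic. If $\lambda\notin\Omega\cup I(\Omega)$, then Theorem~\ref{main}(a) applies to $f-\lambda$. For the last assertion, use the unitary map $\sqrt2\sin(n\pi x)\mapsto n^{-s}$ from $L_2(0,1)$ onto $\Hh_2$. It turns dilation by $n$ into multiplication by $n^{-s}$.
\end{proof}

We next show that (a) and (b) cannot be improved. Together with Theorem~\ref{main}, this characterizes the domains that force a multiplier to be cyclic, either as the range of its lift or as the range of its logarithm.

\begin{theorem}\label{sharp}
\;
\begin{enumerate}[(a)]
\item Let $\Omega$ be a bounded domain. There is $D\in\Hh_\infty$ whose lift has range $\Omega$ and such that, for every $\lambda\in I(\Omega)$, the series $D-\lambda$ is not cyclic in any $\Hh_p$, $1\le p<\infty$.
\item Let $\Gamma\subseteq\C_0$ be a domain such that $\C_0\setminus\Gamma$ is minimally thin at infinity. There is $D\in\Hh_\infty$ with lift $e^{-h}$ and $h(\Di)=\Gamma$ that is not cyclic in any $\Hh_p$, $1\le p<\infty$.
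\end{enumerate}
\end{theorem}

\begin{proof}
We use covering maps, as is classical in one variable. Let $U=\Omega$ in case (a) and $U=\Gamma$ in case (b). Let $\kappa\colon\D\to U$ be a holomorphic universal covering map.

In case (a), take $D=\kappa(2^{-s})$ and fix $\lambda\in I(\Omega)$. Choose a disc $W=\{|w-\lambda|<R\}$ that contains $\overline\Omega$. Put $u(w)=\log(R/|w-\lambda|)$ and $\phi=(\kappa-\lambda)/R$.

In case (b), take $W=\C_0$, $u(w)=\re w$, $\phi=e^{-\kappa}$ and $D=\phi(2^{-s})$.

In both cases $\log(1/|\phi|)=u\circ\kappa$, and $\widehat R^E_u\neq u$ for $E=W\setminus U$. We claim that $\phi$ is not outer.

The function $b=u-\widehat R^E_u$ is non-negative and harmonic on $U$. It does not vanish identically there. Otherwise the superharmonic functions $u$ and $\widehat R^E_u$ would agree q.e.\ on $W$, by (P1), and hence everywhere. Also, $b(w)\to0$ as $w\to\zeta$ for q.e.\ $\zeta\in\partial U$. For $\zeta\in W$ this follows from (P1) and the lower semicontinuity of $\widehat R^E_u$. For $\zeta\in\partial W$ it follows from $b\le u$.

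The map $\kappa$ is bounded or has positive real part, so it has finite radial limits almost everywhere. They lie in $\partial U$, because $\kappa$ is a covering map. By the theorem of Frostman and Nevanlinna \cite[Chapter~2]{CL}, they fall in a given polar set only on a set of measure zero. Thus $b\circ\kappa$ has radial limit $0$ almost everywhere.

If $\phi$ were outer, the Herglotz measure of $u\circ\kappa$ would be absolutely continuous. Since $0\le b\circ\kappa\le u\circ\kappa$, so would be that of $b\circ\kappa$. This would force $b=0$, and the claim follows.

Finally, suppose that $\phi(z_1)P_k\to1$ in $H_p(\Di)$ for some polynomials $P_k$. Setting $z_2=z_3=\dots=0$ would show that $\phi$ is cyclic in $H_p(\D)$, and hence outer. So $\phi(z_1)$ is not cyclic.
\end{proof}

\section{Multiplication operator}

The multipliers from $\Hh_p$ to $\Hh_q$ were identified in \cite{FGS}. They are trivial if $p<q$. If $q\le p$, they form the space $\Hh_r$ with $1/r=1/q-1/p$, and $\|M_D\|=\|D\|_{\Hh_r}$. The essential norm $\|M_D\|_{\ess}$ is the distance from $M_D$ to the compact operators. It is computed in \cite{FGS} for $p=q>1$ and estimated in the other cases. The following proposition covers all of them. Its proof is the familiar device of testing on rapidly oscillating functions.

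\begin{proposition}
Let $1\le q\le p\le\infty$, $1/r=1/q-1/p$ and $D\in\Hh_r$. Then $M_D\colon\Hh_p\to\Hh_q$ satisfies
\[
\|M_D\|_{\ess}=\|M_D\|=\|D\|_{\Hh_r}.
\]
\end{proposition}

\begin{proof}
We work on $\Ti$. Let $T\colon H_p(\Ti)\to H_q(\Ti)$ be compact, and let $G\in H_p(\Ti)$ and $\Psi\in L_{q'}(\Ti)$ have norm one. Along a subsequence, $T(\omega_1^nG)$ converges in norm to some $H$. By the Riemann--Lebesgue lemma, $\int H\Psi\,\overline\omega_1^{\,n}\,d\omega\to0$. Hence, along that subsequence,
\[
\|M_F-T\|\ge\Big|\int_{\Ti}\big(F\omega_1^nG-T(\omega_1^nG)\big)\,\overline\omega_1^{\,n}\,\Psi\,d\omega\Big|\longrightarrow\Big|\int_{\Ti} FG\Psi\,d\omega\Big| .
\]
Taking the supremum over $G$ and $\Psi$ gives $\|M_F-T\|\ge\|M_F\|$.
\end{proof}

\section{Spectrum of multiplication operators}

Let $D\in\Hh_\infty$ be non-constant and consider $M_D$ on $\Hh_p$, $1\le p<\infty$. Every operator $M_D-\lambda I=M_{D-\lambda}$ is injective. A point $\lambda$ of the spectrum therefore lies in the continuous spectrum $\sigma_c(M_D)$ if $D-\lambda$ is cyclic, and in the residual spectrum $\sigma_r(M_D)$ otherwise.

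\begin{theorem}\label{spectrum}
Let $1\le p<\infty$, let $D=\sum a_nn^{-s}\in\Hh_\infty$ be non-constant, and put $\Omega=D(\C_0)\cup\{a_1\}$. Then $\Omega$ is a bounded domain, and there is a polar set $J\subseteq I(\Omega)$ such that
\[
\sigma_r(M_D)=\Omega\cup J\qquad\text{and}\qquad\sigma_c(M_D)=\partial\Omega\setminus J .
\]
If $\Omega$ is regular for the Dirichlet problem, for instance if it is simply connected, then $\sigma_r(M_D)=\Omega$ and $\sigma_c(M_D)=\partial\Omega$. On the other hand, every bounded domain $\Omega$ arises from some $D$ for which $J=I(\Omega)$.
\end{theorem}

To apply Section~3, we first express the range of the lift in terms of the half-plane. The argument goes back to Bohr.

\begin{lemma}\label{range}
If $D\in\Hh_\infty$ has lift $f$, then $f(\Di)=D(\C_0)\cup\{a_1\}$.
\end{lemma}

\begin{proof}
Recall that $f(0)=a_1$, and that $D(s)\to a_1$ uniformly as $\re s\to\infty$. So it suffices to consider $\lambda\neq a_1$.

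Suppose that $f$ omits $\lambda$. The functions $s\mapsto f(\mathfrak p_1^{-s},\dots,\mathfrak p_N^{-s},0,\dots)$ are uniformly bounded on $\C_0$ and omit $\lambda$. They converge to $D$ on $\C_1$, and so locally uniformly on $\C_0$ by Vitali's theorem. By Hurwitz's theorem, $D$ omits $\lambda$.

Conversely, suppose that $D$ omits $\lambda$, and fix $\sigma>0$. We claim that $|D-\lambda|$ is bounded away from zero on $\C_\sigma$. If not, then $D(s_k)\to\lambda$ for some $s_k\in\C_\sigma$. The numbers $\re s_k$ are bounded, since $\lambda\ne a_1$. After passing to a subsequence, $\re s_k\to\sigma'\ge\sigma$, and the translates $D(\cdot+i\im s_k)$ converge locally uniformly on $\C_0$. The limit takes the value $\lambda$ at $\sigma'$ and tends to $a_1$ at $+\infty$. This contradicts Hurwitz's theorem and proves the claim.

By \cite[Theorem~6.2.1]{QQ}, a series in $\Hh_\infty$ that is bounded away from zero on $\C_0$ is invertible in $\Hh_\infty$. So the lift of $D(\cdot+\sigma)-\lambda$, which is $z\mapsto f((\mathfrak p_j^{-\sigma}z_j)_j)-\lambda$, has no zeros. As $\sigma$ was arbitrary, $f$ omits $\lambda$ on every $\D^N$.

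Now let $z\in\Di$. Since $\sup_j|z_j|<1$, the functions $\zeta\mapsto f(\zeta z_1,\dots,\zeta z_N,0,\dots)$ are defined on a common disc of radius greater than $1$. They omit $\lambda$ and converge boundedly to $f(\zeta z)$, which equals $a_1$ at $\zeta=0$. Hurwitz's theorem gives $f(z)\ne\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spectrum}]
By Lemma~\ref{range}, $\Omega=f(\Di)$, so $\Omega$ is a bounded domain. By \cite{FGS}, $\sigma(M_D)=\overline{D(\C_0)}=\overline\Omega$. Corollary~\ref{generic} shows that $\Omega\subseteq\sigma_r(M_D)$ and $\partial\Omega\setminus I(\Omega)\subseteq\sigma_c(M_D)$. So we may take $J=\sigma_r(M_D)\cap\partial\Omega$. The last assertion is Theorem~\ref{sharp}(a).
\end{proof}

In particular, $\sigma_c(M_D)$ is never empty, because the boundary of a bounded domain is not polar. Outside $I(\Omega)$ it does not depend on $p$, and there the outerness condition of \cite{FGS} is sufficient as well as necessary for a point of the spectrum to be in $\sigma_c(M_D)$.

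\begin{remark}
At an irregular point the range alone does not decide. Let $h_1$ and $h_2$ map $\D$ conformally onto $\C_0$ and onto $\{w\in\C_0:|\im w|<2\pi\}$, respectively. Put $D_j=\exp(-h_j(2^{-s}))$. Both series have $\Omega=\D\setminus\{0\}$. The function $e^{-h_1}$ is singular inner, so $0\in\sigma_r(M_{D_1})$. By Theorem~\ref{main}(c), $0\in\sigma_c(M_{D_2})$.
\end{remark}

\end{document}
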